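\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\Df}{\Delta_\infty}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\title[Existence for the infinity-Laplacian]{A short existence proof for inhomogeneous Dirichlet problems for the infinity-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya and Mohammed proved that the Dirichlet problem for $\Df u=f(x,u)$, with continuous data on the boundary of a bounded domain, has a viscosity solution between any ordered sub-solution and super-solution. We give a short proof of this theorem, under the original hypotheses, directly from the definition of viscosity solution. A single global inequality for the Perron envelope takes the place of the comparison principle, the interior Lipschitz estimate and the auxiliary Dirichlet problems. It also gives an explicit modulus of continuity up to the boundary. Their a priori bound and existence theorem under growth conditions on $f$ follow in a few lines.

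\medskip
\noindent{\bf Keywords.} Infinity-Laplacian, Dirichlet problem, Perron's method, sub-solutions and super-solutions.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35J70, 35J60, 35D40.
\end{abstract}

\maketitle

\section{\bf Introduction}

This note concerns the solvability of the Dirichlet problem
\begin{equation}\label{dp}
\left\{\begin{array}{rcll}
\Df u&=&f(x,u)\quad&\mbox{in }\Om,\\[.15cm]
u&=&b&\mbox{on }\p\Om,
\end{array}\right.
\end{equation}
where $\Df u=\langle D^2u\,Du,Du\rangle$ is the infinity-Laplacian, $\Om\subset\R^N$ is a bounded domain, and $f:\Om\times\R\to\R$ and $b:\p\Om\to\R$ are continuous. No regularity of $\p\Om$ is assumed. Solutions are understood in the viscosity sense, which is recalled in Section 2. Background on the operator can be found in \cite{ACJ,Cr,Lin}.

For $f\equiv0$, the comparison principle is due to Jensen \cite{J}. Lu and Wang \cite{LW1} proved existence and uniqueness for right hand sides $f(x)$ of one strict sign, and showed that uniqueness can fail when the sign changes. Bhattacharya and Mohammed allowed $f$ to depend on $u$, first under sign and monotonicity restrictions \cite{BM1} and then without them \cite{BM2}. The main theorem of the latter paper, \cite[Theorem 3.1]{BM2}, produces a solution of \eqref{dp} between any sub-solution and any super-solution lying above it. Its proof is by Perron's method, and draws on three further results to show that the envelope is continuous and takes the boundary values. These are a comparison principle for two viscosity solutions, which contains Jensen's theorem, the solvability of \eqref{dp} for constant right hand sides, and an interior Lipschitz estimate.

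Our aim is to prove the same theorem without any of these, see Theorem \ref{main} in Section 3. The usual way to obtain continuity of a Perron envelope $u$ is to prove an interior estimate, and then to trap $u$ between two barriers at each boundary point. We avoid both stages by the following observation. Let $C_y$ be a slightly concave cone with vertex $y$, and let $w$ belong to the Perron class. Then $w-C_y$ is largest either at $y$ or at a boundary point $z$. In the first case its maximum is at most $u(y)$. In the second case it is at most $b(z)-C_y(z)=b(z)-C_z(y)$. This is again at most $u(y)+\ep$, because the inverted cone $b(z)-\ep-C_z$ lies below a member of the class. Hence
$$u(x)\le u(y)+\ep+C_y(x)\qquad\mbox{for all }x,y\in\Ob,$$
and $u$ is uniformly continuous on $\Ob$. No localization, distance to the boundary or semicontinuous envelope enters. The rest of the proof is short as well, since one lemma serves both for the inverted cones and for the super-solution property.

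We now indicate what is taken from earlier work. Steps 2 and 3 of the proof are the two standard steps of Ishii's form of Perron's method \cite{I}, \cite[Section 4]{CIL}. The function $C_y$ is, up to its constants, the one used for the interior estimate in \cite[Theorem 2.4]{BM2}. Comparison with cones goes back to \cite{CEG}. Inverted cones are the familiar boundary barriers when $f\equiv 0$, and placing the vertex first on the boundary and then inside is modeled on the proof that comparison with cones preserves the Lipschitz constant of the boundary data, see \cite{ACJ,Cr}. Other Perron constructions for inhomogeneous equations appear in \cite{LW2,Lin,LL}. Closest to this note is \cite[Theorem 7.1]{AMP}, where Ara\'ujo, Mari and Pessoa prove a sub-solution and super-solution theorem for the normalized infinity-Laplacian on Finsler manifolds, and point out that it needs no comparison theorem. That insight is therefore not ours. Their result does not contain Theorem \ref{main}, since dividing \eqref{dp} by $|Du|^2$ makes the right hand side unbounded. What we contribute is the treatment of all the continuity questions by one inequality for the envelope, and the resulting brevity of a proof that quotes no other result.

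The note is arranged as follows. Section 2 contains the definitions and the lemma just mentioned. Section 3 contains the main theorem and its proof. In Section 4 we recover the a priori bound and the existence theorem of \cite[Section 5]{BM2} from one explicit function.

\section{\bf Preliminaries}

This section sets up the terminology and proves the only lemma we need. Throughout, $d$ denotes the diameter of $\Om$. We use the identities
\begin{equation}\label{rad}
\Df(\lambda\psi)=\lambda^3\Df\psi\quad(\lambda\in\R),\qquad
\Df\big[g(|x-y|)\big]=g'(r)^2g''(r)\quad(r=|x-y|>0),
\end{equation}
valid for $C^2$ functions $\psi$ and $g$.

\medskip
\noindent{\bf Definitions.} A function $w\in C(\Ob)$ is a \emph{sub-solution} of \eqref{dp} if $w\le b$ on $\p\Om$ and
$$\Df\psi(x_0)\ge f(x_0,w(x_0))$$
whenever $\psi\in C^2(\Om)$ and $w-\psi$ has a local maximum at $x_0\in\Om$. It is a \emph{super-solution} if the same holds with both inequalities reversed and with ``minimum'' in place of ``maximum''. A \emph{solution} is a function that is both.

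\begin{rem}\label{test}
(i) It is enough that $\psi$ be $C^2$ near $x_0$, as we may multiply it by a cut-off function.

(ii) Adding a constant and $\pm|x-x_0|^4$ to $\psi$ does not change $\Df\psi(x_0)$. So, in checking the definition, we may assume that the extremum is strict and equal to zero.

(iii) If $v$ and $\psi$ are $C^2$ near $x_0$ and $v-\psi$ has a local maximum there, then $Dv(x_0)=D\psi(x_0)$ and $D^2v(x_0)\le D^2\psi(x_0)$. Hence $\Df v(x_0)\le\Df\psi(x_0)$. In particular, the classical differential inequalities imply the viscosity ones.
\end{rem}

The lemma tells us when a sub-solution can be raised without crossing a given super-solution.

\begin{lem}\label{raise}
Let $w$ be a sub-solution and $u^*$ a super-solution of \eqref{dp}, with $w\le u^*$. Let $v\in C(\Ob)$ satisfy $v\ge w$ in $\Om$ and $v\le b$ on $\p\Om$. Assume that $v$ is $C^2$ in the open set $G=\{x\in\Om:v(x)>w(x)\}$, and that
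\begin{equation}\label{strict}
\Df v(x)>f(x,t)\quad\mbox{whenever $x\in G$ and }\ w(x)\le t\le\min\{v(x),u^*(x)\}.
\end{equation}
Then $v\le u^*$, and $v$ is a sub-solution of \eqref{dp}.
\end{lem}

\begin{proof}
Suppose that $u^*-v$ has a negative minimum over $\Ob$, attained at $x$. Then $x\in G$, because $v\le b\le u^*$ on $\p\Om$ and $w\le u^*$. Using $v$ as a test function for $u^*$, we get $\Df v(x)\le f(x,u^*(x))$. This contradicts \eqref{strict}, so $v\le u^*$.

Now let $v-\psi$ have a local maximum at $x_0\in\Om$. If $x_0\in G$, then $\Df\psi(x_0)\ge\Df v(x_0)>f(x_0,v(x_0))$ by Remark \ref{test}(iii) and \eqref{strict}. If $x_0\notin G$, then $w(x_0)=v(x_0)$ and $w-\psi$ also has a local maximum at $x_0$. Thus $\Df\psi(x_0)\ge f(x_0,v(x_0))$ in this case too.
\end{proof}

\section{\bf Existence between a sub-solution and a super-solution}

We come to the main theorem. As in \cite{BM2}, the only requirement on $f$ besides continuity is that
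\begin{equation}\label{sup}
\sup_{\Om\times I}|f|<\infty\quad\mbox{for every compact interval }I\subset\R.
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{BM2}}]\label{main}
Let $b\in C(\p\Om)$, and let $f\in C(\Om\times\R)$ satisfy \eqref{sup}. If $u_*$ is a sub-solution and $u^*$ is a super-solution of \eqref{dp}, with $u_*\le u^*$ in $\Om$, then \eqref{dp} has a solution $u\in C(\Ob)$ with $u_*\le u\le u^*$.
\end{thm}

\begin{proof}
Let $\cS$ be the set of sub-solutions $w$ of \eqref{dp} with $u_*\le w\le u^*$. It contains $u_*$. Define
$$u(x)=\sup_{w\in\cS}w(x)\quad(x\in\Ob),\qquad K=\sup\big\{|f(x,t)|:\ x\in\Om,\ u_*(x)\le t\le u^*(x)\big\}.$$
Then $u_*\le u\le u^*$ in $\Ob$, $u\le b$ on $\p\Om$, and $K<\infty$ by \eqref{sup}.

\medskip
\noindent{\bf Step 1: $u\in C(\Ob)$ and $u=b$ on $\p\Om$.} Fix $\ep>0$. Since $b$ is bounded and uniformly continuous, there is an $L>0$ with
\begin{equation}\label{bmod}
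|b(z)-b(z')|\le\ep+L|z-z'|,\qquad z,z'\in\p\Om.
\end{equation}
Put $A=L+d+\sqrt K$ and, for $x,y\in\Ob$,
$$C_y(x)=C_x(y)=A|x-y|-\tfrac12|x-y|^2.$$
Then $L|x-y|\le C_y(x)\le A|x-y|$ and, by \eqref{rad},
\begin{equation}\label{cone}
\Df C_y(x)=-(A-|x-y|)^2<-K,\qquad x\in\Om\setminus\{y\}.
\end{equation}

For $z\in\p\Om$, the function $\phi=b(z)-\ep-C_z$ satisfies $\phi\le b$ on $\p\Om$ by \eqref{bmod}, and $\Df\phi>K$ in $\Om$ by \eqref{cone}. Lemma \ref{raise}, with $w=u_*$ and $v=\max\{u_*,\phi\}$, shows that $v\in\cS$. Hence $\phi\le u$, that is,
\begin{equation}\label{low}
b(z)-C_z(y)\le u(y)+\ep,\qquad z\in\p\Om,\ y\in\Ob.
\end{equation}

Next let $w\in\cS$ and $y\in\Ob$, and let $z$ be a point where $w-C_y$ attains its maximum over $\Ob$. We cannot have $z\in\Om\setminus\{y\}$, for then $\Df C_y(z)\ge f(z,w(z))\ge-K$, contrary to \eqref{cone}. If $z=y$, the maximum is $w(y)\le u(y)$. If $z\in\p\Om$, it is at most $b(z)-C_z(y)\le u(y)+\ep$, by \eqref{low}. In both cases $w\le u(y)+\ep+C_y$ on $\Ob$. Taking the supremum over $w$, we obtain
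\begin{equation}\label{umod}
u(x)-u(y)\le\ep+A|x-y|,\qquad x,y\in\Ob.
\end{equation}
As $\ep>0$ is arbitrary, \eqref{umod} shows that $u$ is uniformly continuous, and \eqref{low} with $y=z$ shows that $u\ge b$ on $\p\Om$.

\medskip
\noindent{\bf Step 2: $u$ is a sub-solution.} Let $u-\psi$ have a local maximum at $x_0\in\Om$. By Remark \ref{test}(ii) we may assume that $u(x_0)=\psi(x_0)$ and that $u<\psi$ in $\overline B\setminus\{x_0\}$, where $B$ is a ball centered at $x_0$ with $\overline B\subset\Om$. Choose $w_k\in\cS$ with $w_k(x_0)\to u(x_0)$, and let $x_k$ maximize $w_k-\psi$ over $\overline B$. Then
$$(w_k-\psi)(x_0)\le(w_k-\psi)(x_k)\le(u-\psi)(x_k)\le0,$$
and the left side tends to zero. Since $u$ is continuous, this forces $x_k\to x_0$ and $w_k(x_k)\to u(x_0)$. For large $k$ we have $x_k\in B$, so $\Df\psi(x_k)\ge f(x_k,w_k(x_k))$. In the limit, $\Df\psi(x_0)\ge f(x_0,u(x_0))$. Thus $u\in\cS$.

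\medskip
\noindent{\bf Step 3: $u$ is a super-solution.} Suppose not. Then there are $\psi\in C^2(\Om)$ and a ball $B$ with center $x_0$ and $\overline B\subset\Om$ such that
$$\psi(x_0)=u(x_0),\qquad\psi<u\ \mbox{ in }\overline B\setminus\{x_0\},\qquad\Df\psi(x_0)>f(x_0,\psi(x_0)).$$
By continuity we can shrink $B$, and then choose $\delta>0$, so that $\psi+\delta<u$ on $\p B$ and
$$\Df\psi(x)>f(x,t)\quad\mbox{whenever $x\in B$ and }\ \psi(x)\le t\le\psi(x)+\delta.$$
Let $v=\max\{u,\psi+\delta\}$ in $B$ and $v=u$ in $\Ob\setminus B$. Then $v\in C(\Ob)$ and $v=b$ on $\p\Om$. On the set $\{v>u\}$ we have $\psi\le u<v=\psi+\delta$, so \eqref{strict} holds with $w=u$. By Lemma \ref{raise}, $v\in\cS$. But $v(x_0)=u(x_0)+\delta$, which contradicts the definition of $u$.
\end{proof}

\begin{rem}
The proof gives two further pieces of information.

(i) By construction, $u$ is the largest solution between $u_*$ and $u^*$. The smallest one is obtained by applying the theorem to $-f(x,-t)$, $-b$ and the pair $(-u^*,-u_*)$, and changing the sign of the result.

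(ii) The derivation of \eqref{umod} is valid for every $\ep\ge0$ and $L>0$ that satisfy \eqref{bmod}. In particular, if $b$ is Lipschitz with constant $L$, then $u$ is Lipschitz on all of $\Ob$ with constant $L+d+\sqrt K$, however irregular $\p\Om$ may be.
\end{rem}

\section{\bf Growth conditions, a priori bounds and existence}

In this section we apply Theorem \ref{main} to right hand sides that satisfy
\begin{equation}\label{growth}
\liminf_{t\to\infty}\frac{\inf_{\Om}f(\cdot,t)}{t^3}\ge0,\qquad
\liminf_{t\to-\infty}\frac{\sup_{\Om}f(\cdot,t)}{t^3}\ge0.
\end{equation}
In \cite{BM2}, existence under \eqref{growth} is reached through an a priori bound and a truncation of $f$. Here both the bound and the existence come from the multiples of one function. Concave powers of the distance to a point are standard barriers, and the bound is proved by the classical device of sweeping with a family of strict super-solutions.

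\begin{thm}[{\cite[Theorems 5.3 and 5.5]{BM2}}]\label{gr}
Let $b\in C(\p\Om)$, and let $f\in C(\Om\times\R)$ satisfy \eqref{sup} and \eqref{growth}. Then \eqref{dp} has a solution, and all its solutions are bounded by a constant that depends only on $f$, $b$ and $d$.
\end{thm}

\begin{proof}
Let $\kappa=(4d)^{-4}$. By \eqref{growth} there is a $T>\max|b|$ such that
$$f(x,t)\ge-\kappa t^3\quad\mbox{and}\quad f(x,-t)\le\kappa t^3\qquad\mbox{for }x\in\Om,\ t\ge T.$$
Fix $z\in\p\Om$ and put $V(x)=1+\sqrt{|x-z|/d}$. Then $1\le V\le2$ on $\Ob$, and \eqref{rad} gives
$$\Df V=-\frac{1}{16\,d^{3/2}|x-z|^{5/2}}\le-\frac1{16\,d^4}<-\kappa V^3\quad\mbox{in }\Om.$$
Consequently, for every $\lambda\ge T$,
\begin{equation}\label{sweep}
\Df(\lambda V)<f(x,\lambda V)\quad\mbox{and}\quad\Df(-\lambda V)>f(x,-\lambda V)\qquad\mbox{in }\Om.
\end{equation}
Thus Theorem \ref{main} applies with $u_*=-TV$ and $u^*=TV$, and a solution exists.

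Let $u$ be any solution, and suppose that $\lambda:=\max_{\Ob}(u/V)>T$. Then $u-\lambda V$ attains its maximum value $0$ at some point $x_0$, and $x_0\in\Om$ since $b<T$. Hence $\Df(\lambda V)(x_0)\ge f(x_0,\lambda V(x_0))$, contrary to \eqref{sweep}. So $u\le TV\le2T$. The second inequality in \eqref{sweep} gives $u\ge-2T$ in the same way.
\end{proof}

\begin{rem}
Conditions \eqref{sup} and \eqref{growth} hold if $f$ is bounded. They also hold if $f$ is non-decreasing in $t$ and bounded in $x$ for each $t$. So Theorem \ref{gr} includes \cite[Corollary 3.3]{BM2}. In particular, the solvability of \eqref{dp} for a constant right hand side, which is an ingredient of the original proof of Theorem \ref{main}, is now one of its consequences.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMP} D. J. Ara\'ujo, L. Mari and L. F. Pessoa, \emph{Detecting the completeness of a Finsler manifold via potential theory for its infinity Laplacian}, J. Differential Equations 281 (2021), 550--587; arXiv:2005.04440.

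\bibitem{ACJ} G. Aronsson, M. G. Crandall and P. Juutinen, \emph{A tour of the theory of absolutely minimizing functions}, Bull. Amer. Math. Soc. 41 (2004), 439--505.

\bibitem{BM1} T. Bhattacharya and A. Mohammed, \emph{On solutions to Dirichlet problems involving the infinity-Laplacian}, Adv. Calc. Var. 4 (2011), 445--487.

\bibitem{BM2} T. Bhattacharya and A. Mohammed, \emph{Inhomogeneous Dirichlet problems involving the infinity-Laplacian}, Adv. Differential Equations 17 (2012), 225--266; arXiv:1104.1462.

\bibitem{Cr} M. G. Crandall, \emph{A visit with the $\infty$-Laplace equation}, in: Calculus of Variations and Nonlinear Partial Differential Equations, Lecture Notes in Math. 1927, Springer, 2008, 75--122.

\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

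\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{I} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem{J} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. 123 (1993), 51--74.

\bibitem{LL} C. Li and F. Liu, \emph{Viscosity solutions to the infinity Laplacian equation with lower terms}, Electron. J. Differential Equations 2023, No. 42, 1--23.

\bibitem{Lin} P. Lindqvist, \emph{Notes on the infinity-Laplace equation}, arXiv:1411.1278.

\bibitem{LW1} G. Lu and P. Wang, \emph{Inhomogeneous infinity Laplace equation}, Adv. Math. 217 (2008), 1838--1868.

\bibitem{LW2} G. Lu and P. Wang, \emph{Infinity Laplace equation with non-trivial right-hand side}, Electron. J. Differential Equations 2010, No. 77, 1--12.

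\end{thebibliography}

\end{document}
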